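\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\e}{\varepsilon}

\title{Zero-One Matrices whose Powers have Small Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma(n,k,t)$ be the largest number of ones in an $n\times n$
zero-one matrix whose $k$th power has no entry larger than $t$. Zhan asked
for this number when $t=1$, and his question was answered in a series of
papers. Huang and Lyu posed the problem for general $t$ and solved it for
large $n$ and $k\ge n-1$.

We determine $\gamma(n,k,t)$ for every $k\ge3$ and every $t\le cn$, where
$c>0$ is an absolute constant. It exceeds the number of edges of the
$k$-partite Tur\'an graph by $t$ if $k=3$, by one if
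$1\le n-k\le 3+\log_2t$, and by zero otherwise. The range of $t$ is best
possible apart from the value of $c$. For fixed $k$ we also give an exact
formula for $t$ up to order $n^{k-2}$. Together with a short treatment of
$k=2$, this gives $\gamma(n,k,t)$ for all $k\ge2$ once $n$ is large in terms
of $t$. The proof combines a removal lemma for walks with a stability
argument.
\end{abstract}

\section{Introduction}

A $k$-walk in a digraph is a sequence $v_0,\ldots,v_k$ of vertices, not
necessarily distinct, such that each $v_{i-1}v_i$ is an arc. Our digraphs may
have loops and pairs of opposite arcs, but no repeated arcs. We write $e(D)$
for the number of arcs of $D$, and $w_k(D)$ for the largest number of
$k$-walks that have the same first vertex and the same last vertex. Thus
$w_k(D)$ is the largest entry of the $k$th power of the adjacency matrix. Put
$$\gamma(n,k,t)=\max\{e(D): D\hbox{ has $n$ vertices and } w_k(D)\le t\}.$$
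Logarithms are to base 2.

Zhan \cite{Z} asked for $\gamma(n,k,1)$. Apart from some small values of $n$,
this was found by Wu \cite{W} for $k=2$, by Huang and Zhan \cite{HZ} for
$k\ge n-3$, and in the remaining cases by Huang, Lyu and Qiao \cite{HLQ},
Lyu \cite{L4}, and Huang and Lyu \cite{HL3}. Huang and Lyu \cite{HL} posed
the problem for all $t$. They proved that $\gamma(n,k,t)={n\choose2}$ when
$k\ge n-1$ and $n$ is large in terms of $t$. The case $k=2$ was studied by
Lyu \cite{L2}. As far as we know, the problem has remained open for every
$t\ge2$ in the range $3\le k\le n-2$.

Let $e_k(n)$ be the number of edges in the complete $k$-partite graph on $n$
vertices whose part sizes differ by at most one. In particular,
$e_k(n)={n\choose2}$ for $k\ge n$. A {\em Tur\'an digraph with $k$ parts} is
obtained by listing the parts of this graph in any order $V_1,\ldots,V_k$ and
directing every edge towards the part with the larger index. It has no
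$k$-walk, so $\gamma(n,k,t)\ge e_k(n)$. We call the parts other than the
first and the last {\em inner}. Our main result says exactly how much can be
gained over this example.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that the following holds whenever
$k\ge3$ and $1\le t\le cn$:
$$\gamma(n,k,t)=\begin{cases}
e_3(n)+t&\hbox{if }k=3,\\
e_k(n)+1&\hbox{if }1\le n-k\le3+\log t,\\
e_k(n)&\hbox{otherwise.}\end{cases}$$
In the first case, the extremal digraphs are the Tur\'an digraphs with three
parts together with any $t$ arcs inside the inner part. In the second case,
they are the Tur\'an digraphs with $k+1$ parts that have at most $\log t$
inner parts of size two. If $k\ge n$, or if $k\ge4$ and $n-k>5+\log t$, they
are the Tur\'an digraphs with $k$ parts.
\end{theorem}

The lower bounds are easy to check. In the first case, the middle arc of
every 3-walk is one of the $t$ added arcs. In the second case, a Tur\'an
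digraph with $k+1$ parts has $e_k(n)+1$ arcs and $n-k-1$ parts of size two.
Its value of $w_k$ is the product of the sizes of the inner parts, which can
be made equal to $\max\{1,2^{n-k-3}\}$.

The formula in Theorem \ref{main} is false for $k=n-2$ and $t=n-2$, as the
transitive tournament shows. So the condition $t\le cn$ cannot be relaxed
except in the value of $c$. For fixed $k$ we can follow $\gamma(n,k,t)$ much
further. Let $p=p(n,k)$ be the product of the sizes of the $k-3$ smallest
parts of a Tur\'an digraph with $n$ vertices and $k$ parts. For $k=3$ this
means $p=1$.

\begin{theorem}\label{grow}
Let $k\ge3$, $n\ge(10k)^{96}$ and $0\le t\le(10k)^{-24k}n^{k-2}$. Then
$$\gamma(n,k,t)=e_k(n)+\lfloor t/p\rfloor.$$
\end{theorem}

For the lower bound, let $V_1,V_2,V_k$ be three largest parts of a Tur\'an
digraph, and add $\lfloor t/p\rfloor$ vertex-disjoint arcs, none of them a
loop, inside $V_2$. Every $k$-walk then uses exactly one new arc and visits
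every part, so $w_k=\lfloor t/p\rfloor p$. We have made no attempt to
optimize the constants.

The case $k=2$ has a different answer. It is close to the work in
\cite{W,L2}, and to a theorem of Huang and Lyu \cite{HL2} on paths of length
two in loopless digraphs, where nearly the same expression appears. We
include a short proof so that every $k\ge2$ is covered, and claim no priority
for this case.

\begin{theorem}\label{two}
For every $t\ge1$ and all sufficiently large $n$,
$$\gamma(n,2,t)=\left\lceil\frac{n+t}2\right\rceil
\left\lfloor\frac{n-t}2\right\rfloor+tn.$$
\end{theorem}

\section{Tools}

Let $V_1,\ldots,V_k$ be an ordered partition of the vertex set of a digraph,
with empty parts allowed. A pair $(x,y)$ with $x\in V_i$, $y\in V_j$ and
$i<j$ is {\em forward}. An arc that is not forward is {\em bad}, and a
forward pair that is not an arc is {\em missing}. The {\em imbalance} of the
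partition is
$$d=e_k(n)-\sum_{i<j}|V_i||V_j|.$$
It is a nonnegative integer, and it is zero exactly when the part sizes
differ by at most one.

Our first tool is a removal lemma. For fixed $k$, a statement of this kind
follows from the directed removal lemma of Alon and Shapira \cite{AS}. We
need explicit dependence on $k$, which the following direct argument gives.

\begin{lemma}{\bf (Walk Removal Lemma)}\label{removal}
Let $\delta>0$, and let $D$ be a digraph with $n$ vertices and
$w_k(D)<\delta^kn^{k-1}$. Then $D$ has an ordered partition into $k$ parts
with fewer than $\delta n^2$ bad arcs.
\end{lemma}

\proof Put $R_0=V(D)$, and let $R_i$ consist of the vertices of $R_{i-1}$
with at least $\delta n$ in-neighbors in $R_{i-1}$. By induction, at least
$(\delta n)^i$ walks of length $i$ end at each vertex of $R_i$. Hence
$R_k=\emptyset$, and the sets $R_{i-1}\setminus R_i$, $1\le i\le k$, form an
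ordered partition. A bad arc with its head in the $i$th part has its tail in
$R_{i-1}$. So every vertex is the head of fewer than $\delta n$ bad arcs.
\qed

\begin{lemma}{\bf (Stability Lemma)}\label{stab}
Let $D$ have $n$ vertices and $e_k(n)+q$ arcs. Suppose that an ordered
partition $V_1,\ldots,V_k$ has imbalance $d$, set of bad arcs $B$ and set of
missing pairs $M$. Then
$$|B|=q+|M|+d\qquad\hbox{and}\qquad
\big||V_i|-n/k\big|\le\sqrt{2d+k}\quad\hbox{for all }i.$$
\end{lemma}

\proof The first statement is the identity $e(D)=e_k(n)-d-|M|+|B|$. For the
second, observe that
$$\sum_{i<j}|V_i||V_j|=\left(1-\frac1k\right)\frac{n^2}2
-\frac12\sum_i\left(|V_i|-\frac nk\right)^2.$$
For a balanced partition the last sum is at most $k$. For the given
partition it is therefore at most $2d+k$. \qed

Two distinct vertices are {\em adjacent} if there is an arc between them in
at least one direction. We also use two classical results (see \cite{BG}).
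The Gallai--Roy theorem states that a loopless digraph with no directed path
on $m+1$ vertices can be partitioned into $m$ sets of pairwise nonadjacent
vertices. R\'edei's theorem states that every tournament has a spanning
directed path.

\section{Proofs}

When $n$ is at least a fixed power of $k$, both Theorem \ref{main} and
Theorem \ref{grow} follow from the next result. Its proof compares bad arcs
with missing pairs, a method used for triangles and cliques by Lov\'asz and
Simonovits \cite{LS} and Mubayi \cite{M}.

\begin{theorem}\label{tech}
Let $k\ge3$, $\delta=(10k)^{-24}$ and $n\ge\delta^{-4}$. Let $D$ be a digraph
with $n$ vertices and $e_k(n)+q$ arcs, where $0\le q\le\delta n$, and suppose
that $w_k(D)\le\delta^kn^{k-2}$. Then $w_k(D)\ge qp$. If moreover
$w_k(D)<(q+1/2)p$, then $D$ consists of a Tur\'an digraph with $k$ parts and
$q$ further arcs, each lying inside an inner part.
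\end{theorem}

\noindent{\bf Proof of Theorem \ref{grow}.} Let $q=\lfloor t/p\rfloor+1$.
Since $p\ge(n/2k)^{k-3}$, we have
$q\le\delta^k(2k)^{k-3}n+1\le\delta n$. In particular, there is room for the
construction in the introduction. If $\gamma(n,k,t)\ge e_k(n)+q$, then by
deleting arcs we find $D$ with exactly $e_k(n)+q$ arcs and $w_k(D)\le t$.
Theorem \ref{tech} gives $w_k(D)\ge qp>t$, a contradiction. \qed

\noindent{\bf Proof of Theorem \ref{tech}.} Put $\e=(10k)^{-3}$, so that
$\delta=\e^8$. Let $U_1,\ldots,U_k$ be the partition given by Lemma
\ref{removal}. By Lemma \ref{stab}, it has fewer than $\delta n^2$ missing
pairs, and each part has size at least $n/2k$.

For a vertex $v$, let $i(v)$ be the largest $i$ such that $v$ has at least
$\e n$ in-neighbors in $U_i$. Let $j(v)$ be the smallest $j$ such that $v$
has at least $\e n$ out-neighbors in $U_j$. When no such index exists, set
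$i(v)=0$ or $j(v)=k+1$, respectively.

\medskip
\noindent{\bf Claim 1.} $j(v)\ge i(v)+2$ for every vertex $v$.

\smallskip
\noindent{\bf Proof of Claim 1.} Write $i=i(v)$, $j=j(v)$, and consider the
list of sets
$$U_1,\ldots,U_{i-1},\ U_i\cap N^-(v),\ \{v\},\ U_j\cap N^+(v),\
U_{j+1},\ldots,U_k.$$
Nothing precedes $\{v\}$ if $i=0$, and nothing follows it if $j=k+1$. If
$j\le i+1$, the list has at least $k+1$ terms. Take $k+1$ consecutive terms
that include $\{v\}$, and choose a vertex from each, uniformly and
independently. All terms other than $\{v\}$ have size at least $\e n$. So the
probability that the result is not a walk is at most $k\delta/\e^2\le1/2$.
Thus $D$ has at least $(\e n)^k/2$ walks of length $k$, and
$w_k(D)\ge\e^kn^{k-2}/2>\delta^kn^{k-2}$, a contradiction. \qed

By Claim 1, the sets $V_l=\{v:i(v)=l-1\}$, $1\le l\le k$, partition $V(D)$.
If $v\in U_l$ lies in fewer than $\e^4n$ missing pairs, then $i(v)\ge l-1$
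and $j(v)\le l+1$, so $v\in V_l$. Hence at most $2\e^4n$ vertices have
changed their part.

From now on, $B$, $M$ and $d$ refer to the partition $V_1,\ldots,V_k$. A
vertex of $V_l$ has fewer than $\e n$ in-neighbors in each of
$U_l,\ldots,U_k$, and fewer than $\e n$ out-neighbors in each of
$U_1,\ldots,U_l$. Writing $d_B(v)$ for the sum of the in-degree and the
out-degree of $v$ in $B$, we obtain
\begin{equation}\label{deg}
d_B(v)\le(k+1)\e n+4\e^4n\le2k\e n\qquad\hbox{for every }v.
\end{equation}
Put $s=|M|+d$. Then Lemma \ref{stab} gives
\begin{equation}\label{small}
q+s=|B|\le\delta n^2+4\e^4n^2\le5\e^4n^2,
\end{equation}
and hence $|V_l|\ge3n/4k$ for all $l$. Let $\mu(v)$ be the number of missing
pairs that contain $v$, so that $\sum_v\mu(v)=2|M|$.

\medskip
\noindent{\bf Claim 2.} At most $s/8$ bad arcs have their head in $V_1$ or
their tail in $V_k$.

\smallskip
\noindent{\bf Proof of Claim 2.} Let $Z=\{v:\mu(v)\ge n/4k\}$, so that
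$|Z|\le8k|M|/n$. Suppose that $xy$ is an arc with $y\in V_1\setminus Z$. Then
$y$ has at least $n/2k$ out-neighbors in $V_2$. Choose $v_2$ at random among
these, and choose $v_l\in V_l$ at random for $3\le l\le k$. The sequence
$x,y,v_2,\ldots,v_k$ fails to be a walk with probability at most
$k|M|(2k/n)^2\le1/2$. All these sequences begin at $x$, so
$$w_k(D)\ge\frac1{2n}\left(\frac n{2k}\right)^{k-1}>\delta^kn^{k-2},$$
a contradiction. In the same way, no arc has its tail in $V_k\setminus Z$. So
every arc in the claim meets $Z$. By (\ref{deg}), there are at most
$2k\e n|Z|\le16k^2\e|M|\le s/8$ of them. \qed

Let $B'$ be the set of the remaining bad arcs, so that $|B'|\ge q+7s/8$. An
arc $xy\in B'$ has $x\in V_i$ and $y\in V_j$ with $2\le j\le i\le k-1$. A
{\em pattern} for $xy$ is a pair of sets
$$I\subseteq\{2,\ldots,i-1\},\qquad J\subseteq\{j+1,\ldots,k-1\},\qquad
|I|+|J|=k-3.$$
There are ${k-3+i-j\choose k-3}$ patterns. So there is exactly one if $i=j$.
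If $i>j$, then $k\ge4$ and there are at least two. A pattern determines the
list of $k+1$ sets
$$V_1,\ (V_l)_{l\in I},\ \{x\},\ \{y\},\ (V_l)_{l\in J},\ V_k,$$
where $I$ and $J$ are read in increasing order. In a walk that follows this
list, $xy$ is the only bad arc. Hence different choices of arc and pattern
give different walks.

Let $\pi=\prod_{l\in I}|V_l|\prod_{l\in J}|V_l|$. There are $|V_1||V_k|\pi$
sequences that follow the list, and the proportion of them that are not walks
is at most
\begin{equation}\label{fail}
\frac{2k}n\big(\mu(x)+\mu(y)\big)+\frac{4k^3}{n^2}|M|.
\end{equation}
We now average over all choices of a first vertex in $V_1$ and a last vertex
in $V_k$.

Suppose first that $s=0$. Then the forward arcs form a Tur\'an digraph,
$B'=B$, and all our sequences are walks. If $i=j$, then $\pi$ is the product
of the sizes of $k-3$ different parts, so $\pi\ge p$. If $i>j$, then each
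pattern has $\pi\ge\lfloor n/k\rfloor^{k-3}\ge3p/4$, so the arc contributes
at least $3p/2$ to the average. Therefore $w_k(D)\ge qp$, and
$w_k(D)\ge(q+1/2)p$ unless every bad arc lies inside an inner part.

It remains to show that $w_k(D)\ge(q+1/2)p$ when $s\ge1$. By Lemma
\ref{stab},
$$\frac{|V_l|}{\lceil n/k\rceil}\ge1-\frac kn\left(\sqrt{2s+k}+1\right)
\ge1-\frac{2k^2\sqrt s}n.$$
So every pattern has $\pi\ge(1-2k^3\sqrt s/n)p$. Use one pattern for each arc
of $B'$. Then (\ref{fail}) yields
$$\frac{w_k(D)}p\ge|B'|-\frac{2k}n\sum_{xy\in B}\big(\mu(x)+\mu(y)\big)
-\frac{4k^3}{n^2}|B||M|-\frac{2k^3\sqrt s}n|B|.$$
By (\ref{deg}), the first subtracted term is at most $8k^2\e|M|\le s/8$. By
(\ref{small}), the second is at most $20k^3\e^4s\le s/16$. Since
$q\le\delta n$ and $\sqrt s\le3\e^2n$, the third is
$$\frac{2k^3(q+s)\sqrt s}n\le2k^3(\delta+3\e^2)s\le\frac s{16}.$$
Consequently $w_k(D)/p\ge q+5s/8>q+1/2$. \qed

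We turn to the range where $n$ is less than a fixed power of $k$. As in the
case $t=1$ \cite{HLQ}, we use induction on $n$, deleting a vertex of small
degree. The first two lemmas below deal with $n$ close to $k$, and the third
is the induction step. Since $t$ stays fixed while $n$ decreases, we must
allow $t$ to be much larger than the number of vertices. Throughout, put
$$L=\lfloor\log t\rfloor+406.$$
In the next two lemmas, the lower bound on $n$ and the constants in
$O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\begin{lemma}\label{acyclic}
Let $n$ be sufficiently large, $1\le t\le n^{100}$ and $k\ge n-L$. If $D$ has
$n$ vertices, $e(D)\ge{n\choose2}-L$ and $w_k(D)\le t$, then $D$ is acyclic.
\end{lemma}

\proof Note that $L=O(\log n)$ and $k\ge n/2$. Call a loop or a directed
2-cycle {\em short}, and let $a$ be the number of short cycles. The number of
nonadjacent pairs is ${n\choose2}+a-e(D)\le a+L$.

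If two short cycles share a vertex, then there are two closed 2-walks at that
vertex, and $w_k(D)\ge2^{\lfloor k/2\rfloor}>t$. So the short cycles are
disjoint. Form an auxiliary digraph on them, with $C\to C'$ if $C\ne C'$ and
$D$ has an arc from $C$ to $C'$. Suppose that it has a directed path on 102
vertices. Then $D$ has a walk of bounded length $\ell$ that visits these 102
cycles in order. By adding a step in the last cycle if necessary, we may
assume that $k-\ell$ is even. Now insert a total of $(k-\ell)/2$ closed
2-walks, distributed arbitrarily among the 102 cycles. This gives
$\Omega(n^{101})>t$ different $k$-walks with the same ends, which is
impossible.

By the Gallai--Roy theorem, there are therefore at least $a/101$ short cycles
with no arcs between them. Hence ${\lceil a/101\rceil\choose2}\le a+L$. It
follows that $a=O(\log n)$, and that $D$ has $O(\log n)$ nonadjacent pairs.

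Suppose that a vertex $z$ lies on a directed cycle, possibly a loop. After
reversing all arcs if necessary, $z$ has a set $S$ of at least $n/3$ pairwise
adjacent out-neighbors. Fix a walk of length $k-102$ that goes around the
cycle and ends at $z$. By R\'edei's theorem, it can be continued through any
102 vertices of $S$ in a suitable order. We obtain ${|S|\choose102}$ walks of
length $k$ with the same first vertex. So $w_k(D)=\Omega(n^{101})>t$, a
contradiction. \qed

\begin{lemma}\label{near}
Let $n$ be sufficiently large, $1\le t\le n^{100}$, and $r=n-k\in[1,L]$.
Suppose that $D$ has $n$ vertices, $e(D)\ge e_k(n)$ and $w_k(D)\le t$.
\begin{itemize}
\item[(i)] If $r=L$, then $D$ is a Tur\'an digraph with $k$ parts.
\item[(ii)] If $t\le n/2$ and $r>5+\log t$, then $D$ is a Tur\'an digraph
with $k$ parts.
\item[(iii)] If $t\le n/2$ and $e(D)>e_k(n)$, then $D$ is a Tur\'an digraph
with $k+1$ parts.
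\end{itemize}
\end{lemma}

\proof Since $n\le2k$, we have $e_k(n)={n\choose2}-r$. By Lemma
\ref{acyclic}, $D$ is acyclic, so it has at most $r$ nonadjacent pairs. Let a
longest directed path of $D$ have $k+g$ vertices. Let $W_i$ be the set of
vertices $v$ for which a longest path ending at $v$ has $i$ vertices. The
sets $W_1,\ldots,W_{k+g}$ are nonempty, and all arcs are forward with respect
to this partition. Let $m$ be its number of missing pairs. We have
$\sum_i(|W_i|-1)=r-g$, so counting nonadjacent pairs gives
\begin{equation}\label{surplus}
\sum_i{|W_i|-1\choose2}+m=g-\big(e(D)-e_k(n)\big).
\end{equation}
In particular $g\ge0$. If the left side is zero, then $D$ is a Tur\'an
digraph with $k+g$ parts. This is always so when $g=0$.

An internal vertex of a path can be skipped if its two neighbors on the path
are adjacent, and this fails for at most $r$ vertices. If $g\ge2$, skip one
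vertex of a path on $k+2$ vertices to get $w_k(D)\ge k-r>n/2$. If $g\ge102$,
skip 101 pairwise nonconsecutive vertices of a path on $k+102$ vertices to
get $w_k(D)=\Omega(n^{101})$. We conclude that $g\le101$, and that $g\le1$ if
$t\le n/2$. Now (iii) follows from (\ref{surplus}).

Suppose that $g\ge1$. A part of size at least three satisfies
$|W_i|-1\le2{|W_i|-1\choose2}$, and the missing pairs meet at most $2m$
parts. By (\ref{surplus}), at least $(r-g)-2g$ parts have size two and meet
no missing pair. At least $r-4g-1$ of them are among $W_2,\ldots,W_k$. Take
the first $k+1$ vertices of a longest path; the $i$th of them lies in $W_i$.
In each of the parts just found we may use either vertex and still have a
path. Hence
$$t\ge w_k(D)\ge2^{r-4g-1}.$$
This is false if $r=L$ and $g\le101$, and also if $r>5+\log t$ and $g=1$. So
$g=0$ in cases (i) and (ii), as required. \qed

\begin{lemma}\label{step}
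Let $t\ge1$, $k\ge L$ and $n>k+L$. Suppose that $D$ has $n$ vertices,
$e(D)\ge e_k(n)$ and $w_k(D)\le t$. If $D-v$ is a Tur\'an digraph with $k$
parts for some vertex $v$, then so is $D$.
\end{lemma}

\proof Let $V_1,\ldots,V_k$ be the parts of $D-v$. At least $L$ of them have
size at least two, and the smallest size is $m=\lfloor(n-1)/k\rfloor$. The
vertex $v$ lies in at least $e_k(n)-e_k(n-1)=n-1-m$ arcs. Let $i$ be the
largest index for which $v$ has an in-neighbor $x\in V_i$, and let $j$ be the
smallest index for which it has an out-neighbor $y\in V_j$. When no such
index exists, set $i=0$ or $j=k+1$, respectively.

If $j\le i+1$, then every sequence that follows the list
$$V_1,\ldots,V_{i-1},\ x,\ v,\ y,\ V_{i+2},\ldots,V_k$$
is a $k$-walk. Here $x$ is omitted if $i=0$, and $y$ is omitted if $i=k$.
After the two ends are fixed, we still have a free choice of a vertex in all
but at most four parts. So $w_k(D)\ge2^{L-4}>t$, a contradiction.

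Hence $j\ge i+2$. Then $v$ has no neighbor in $V_{i+1},\ldots,V_{j-1}$, and
at most one arc joins it to any other vertex. Suppose that there is a loop at
$v$. Counting the arcs at $v$ gives $(j-i-1)m\le m+1$, so $j-i-1\le2$.
Consider the list
$$V_1,\ldots,V_{i-1},\ x,\ \underbrace{v,\ldots,v}_{j-i},\ y,\
V_{j+1},\ldots,V_k,$$
where $x$ is omitted if $i=0$, and $y$ is omitted if $j=k+1$. It has $k+1$
terms, and after the ends are fixed we have a free choice in all but at most
six parts. So $w_k(D)\ge2^{L-6}>t$, again a contradiction.

Thus there is no loop at $v$. The count of arcs at $v$ now forces $j=i+2$ and
$|V_{i+1}|=m$, and $v$ must be adjacent to every vertex of $D-v$ outside
$V_{i+1}$. Adding $v$ to $V_{i+1}$ exhibits $D$ as a Tur\'an digraph. \qed

\noindent{\bf Proof of Theorem \ref{main}.} The constructions were checked in
the introduction. Since $n\ge1/c$, we may assume that $n$ exceeds any given
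absolute constant.

Let $k=3$. For small $c$, Theorem \ref{grow} gives the value of $\gamma$, and
Theorem \ref{tech} with $q=t$ and $p=1$ gives the extremal digraphs.

Next let $k\ge4$ and $n\ge(10k)^{96}$. With $\delta=(10k)^{-24}$, we have
$$\delta^kn^{k-2}=(\delta n)^{k-4}\delta^4n^2\ge n\ge t.$$
Also $p>2t$, since $p=\lfloor n/4\rfloor$ for $k=4$ and
$p\ge\lfloor n/k\rfloor^2\ge n$ for $k\ge5$. Theorem \ref{grow} gives
$\gamma(n,k,t)=e_k(n)$, and Theorem \ref{tech} with $q=0$ gives the extremal
digraphs.

Finally let $n<(10k)^{96}$. Then $k$ is large, $t\le k^{100}$ and $k\ge L$.
If $k\ge n$, Lemma \ref{acyclic} shows that a digraph with at least
${n\choose2}$ arcs and $w_k\le t$ is a transitive tournament. If
$1\le n-k\le L$, the theorem follows from parts (ii) and (iii) of Lemma
\ref{near}, because a Tur\'an digraph with $k+1$ parts has
$w_k\ge2^{n-k-3}$.

For the remaining case, keep $k$ and $t$ fixed. We show by induction on
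$N\ge k+L$ that every digraph $D$ with $N$ vertices, $e(D)\ge e_k(N)$ and
$w_k(D)\le t$ is a Tur\'an digraph with $k$ parts. For $N=k+L$ this is Lemma
\ref{near}(i). For larger $N$, choose exactly $e_k(N)$ arcs of $D$. Some
vertex $v$ lies in at most $\lfloor2e_k(N)/N\rfloor=e_k(N)-e_k(N-1)$ of them,
so $e(D-v)\ge e_k(N-1)$. By induction $D-v$ is a Tur\'an digraph, and by
Lemma \ref{step} so is $D$. \qed

\noindent{\bf Proof of Theorem \ref{two}.} For the lower bound, partition the
vertices into sets $X$ and $Y$ with $|Y|=\lceil(n+t)/2\rceil$, and choose
$H\subseteq Y$ with $|H|=t$. Take all arcs from $X\cup H$ to $Y$. Since
$|Y\setminus H|\ge|X|$, we can add arcs from $Y\setminus H$ to $X$ so that
each vertex of $X$ receives exactly $t$ of them and each vertex of
$Y\setminus H$ sends at most $t$. There are $|X||Y|+tn$ arcs. Every vertex
has exactly $t$ in-neighbors in $Y$, and every out-neighborhood either equals
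$Y$ or has size at most $t$. So $w_2\le t$.

For the upper bound, let $D$ be extremal, so that $e(D)\ge n^2/4+tn-O(1)$.
Here $O(1)$ may depend on $t$. Let $a$ be the maximum out-degree, and let
$$f(u)=\sum_{w\in N^+(u)}d^+(w)\le tn$$
be the number of 2-walks starting at $u$. Fix $u$ with $d^+(u)=a$, and put
$Y=N^+(u)$, $X=V(D)\setminus Y$ and $\Delta=tn-f(u)\ge0$. Then
\begin{equation}\label{square}
e(D)=a(n-a)+tn-\Delta-\sum_{x\in X}\big(a-d^+(x)\big).
\end{equation}
So $a=n/2+O(1)$, and both $\Delta$ and the last sum are $O(1)$. Let
$h(v)\le t$ be the number of in-neighbors of $v$ in $Y$, and note that
$\sum_v(t-h(v))=\Delta$.

Every $x\in X$ has out-degree $a-O(1)$. Since $f(x)\le tn$, it follows that
$x$ has $O(1)$ out-neighbors in $X$, and hence $|Y\setminus N^+(x)|=O(1)$.
All but $O(1)$ vertices $x\in X$ have $d^+(x)=a$. For such an $x$, the sets
$N^+(x)\cap X$ and $Y\setminus N^+(x)$ have the same size, and
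$f(x)\le f(u)+\Delta$. This forces every vertex of $Y\setminus N^+(x)$ to
have out-degree $a-O(1)$. As $f(u)\le tn$, only $O(1)$ vertices of $Y$ have
out-degree that large.

Consequently, all but $O(1)$ vertices of $Y$ are out-neighbors of every
vertex of $X$. Choose such a vertex $y$ with $h(y)=t$, so that
$d^-(y)=n-a+t$. Counting the 2-walks from $Y$ to $y$ gives
$$ta\ge\sum_{w\in N^-(y)}h(w)\ge t(n-a+t)-\Delta.$$
With $b=2a-n$, equation (\ref{square}) now yields
$$e(D)\le\frac{n^2-b^2}4+tn-t\max\{0,t-b\}.$$
The right side is increasing for $b\le t$ and decreasing for $b\ge t$, and it
takes the same value at $b=t-1$ and $b=t+1$. Since $b\equiv n\pmod2$, the
theorem follows. \qed

\section{Concluding Remarks}

$\bullet$ For each $t$, Theorems \ref{main} and \ref{two} leave the value of
$\gamma(n,k,t)$ undetermined for only finitely many $n$. We have not listed
the extremal digraphs for $k=2$, or for the two values of $n-k$ in the
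interval $(3+\log t,\,5+\log t]$.
\medskip

\noindent$\bullet$ For fixed $k\ge4$, the range of $t$ in Theorem \ref{grow}
has the right order of magnitude. In the construction, the new arcs inside
$V_2$ can be any set that contains no 2-walk. Moving one vertex from $V_3$ to
$V_1$ costs at most two arcs and multiplies $p$ by $1-\Theta(1/n)$. This
improves on the formula when $t$ is a sufficiently large constant times
$n^{k-2}$. It would be interesting to know whether the extremal digraphs for
larger $t$ resemble the graphs of Lov\'asz and Simonovits \cite{LS}.
\medskip

\noindent$\bullet$ When $t=\tau n^{k-1}$ for a constant $\tau$, a random
digraph has $w_k\le t$ with about $\tau^{1/k}n^2$ arcs, and it competes with
the layered examples considered here. Determining $\gamma(n,k,t)$
asymptotically for all $\tau$ seems to require different methods.

\end{document}
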